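\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Wb}{W_{\bullet}}
\newcommand{\torus}{(\C^{\times})^n}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[The Okounkov body bound for Seshadri constants]
{A short proof of the Okounkov body bound for Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ito bounds the weighted multi-point Seshadri constants of a
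birational graded linear series from below by those of its Okounkov body.
We give a short self-contained proof of this theorem.
One coefficient of a determinant replaces the degeneration of sections,
and a rounding estimate replaces the reduction to finitely generated semigroups.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of an inequality between
the Seshadri constants of a graded linear series and those of its Okounkov body.

\vspace{2mm}
We begin with Okounkov bodies, which originate in \cite{Ok} and were developed by
Lazarsfeld and Musta\c{t}\u{a} \cite{LM} and by Kaveh and Khovanskii \cite{KK}.
Let $p$ be a smooth point of a complex variety $X$ of dimension $n$,
and let $z_1,\ldots,z_n \in \calo_{X,p}$ be local coordinates centered at $p$.
Let $>$ be a monomial order on $\N^n$, that is, a well-order preserved by addition.
For a nonzero germ $f=\sum_u c_u z^u \in \calo_{X,p}$, put
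\[
\nu(f)=\min \{\, u \mid c_u \neq 0 \,\}.
\]
We have $\nu(fg)=\nu(f)+\nu(g)$, and units have value $0$.
So $\nu$ is also defined on nonzero sections of a line bundle,
through any trivialization near $p$.
For a space of sections $W$, we write $\nu(W)$ for $\nu(W \setminus \{0\})$.
A graded linear series $\Wb$ on $X$ gives a semigroup
\[
\Gamma_{\Wb}=\{\, (k,u) \in \N \times \N^n \mid u \in \nu(W_k) \,\}.
\]
If $\Sigma(\Gamma_{\Wb})$ denotes the closed convex cone which it spans,
the \textit{Okounkov body} of $\Wb$ is
\[
\Delta_{z,>}(\Wb)=\{\, u \in \R^n \mid (1,u) \in \Sigma(\Gamma_{\Wb}) \,\}.
\]

Seshadri constants, and their description by jets, are due to Demailly \cite{De}.
We use the version for graded linear series given by Ito \cite{It1}.
For a weight $\mb=(m_1,\ldots,m_r) \in \R_+^r$,
the constant $\ep(\Wb;\mb)$ records how fast, as $k$ grows,
$W_k$ separates jets of orders proportional to $m_1,\ldots,m_r$ at $r$ general points.
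For a convex set $\Delta \subset \R^n$,
the monomials with exponents in $k\Delta$ define a constant $\ep(\Delta;\mb)$ in the same way
(see Definitions \ref{def sc} and \ref{def monomial}).
The theorem which we reprove is the following.

\begin{thm}[{Ito \cite[Theorem 5.8]{It1}; = Theorem \ref{main thm}}]\label{main}
If $\Wb$ is a birational graded linear series on $X$, then
\[
\ep(\Wb;\mb) \geq \ep(\Delta_{z,>}(\Wb);\mb)
\]
for every choice of $p$, $z$ and $>$, every $r \geq 1$ and every $\mb \in \R_+^r$.
\end{thm}

Here $X$ need not be projective, $W_k$ may have infinite dimension,
and the Okounkov body may be unbounded.
The basic example is the complete series of a big line bundle on a projective variety.

\vspace{2mm}
Ito has recently returned to this theorem in \cite[\S 3]{It2},
where it is the main tool in an account of OpenAI's work on maximal Seshadri constants
(see \cite{Op}).
That version is for equal weights and bounded Okounkov bodies, in any characteristic.
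The proofs over $\C$ in \cite{It1} and \cite[\S 3]{It2} consist of the same two steps.

The first step compares a space of sections $W$ with the span $V_{\nu(W)}$ of its initial monomials.
One represents the monomial order by a weight vector,
using Hilbert's basis theorem and a theorem of Robbiano \cite[Lemma 5.4]{It1},
and then degenerates $W$ to $V_{\nu(W)}$ along this weight.
Laface and Ugaglia \cite[Lemmas 1.1 and 1.2]{LU} use the same degeneration,
with a weight obtained from Dickson's lemma and convex separation.

The second step compares $\nu(W_k)$ with the lattice points of $k\Delta_{z,>}(\Wb)$.
For a finitely generated semigroup, one applies a theorem of Khovanskii
\cite[\S 3, Proposition 3]{Kh} and the fact that the supremum defining $\ep$ is a limit.
The general case is reached by exhausting the semigroup and the interior of its body.
This requires the behavior of $\ep(\Delta;\mb)$ under translation and dilation.

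\vspace{2mm}
Our proof keeps the two comparisons and uses none of these tools.
The ideas are as follows.

For the first step, we rescale the coordinates by $n$ \emph{independent} parameters
$\tau_1,\ldots,\tau_n$.
The determinant which tests jet separation becomes a power series in $\tau$,
to which the order $>$ applies directly.
Its initial coefficient is the corresponding determinant for the initial monomials
(Proposition \ref{key prop}).
Hence no weight has to be found.

For the second step, we take $\omega \in \Gamma_{\Wb}$ whose neighbors in the lattice
also lie in $\Gamma_{\Wb}$.
Adding $d\omega$ moves every lattice point within distance $d$ of $\Gamma_{\Wb}$ into $\Gamma_{\Wb}$.
A sum of $l$ points from a fixed finite subset of $\Sigma(\Gamma_{\Wb})$
is within distance $o(l)$ of $\Gamma_{\Wb}$,
so the cost of this translation disappears in the limit (Lemma \ref{translation}).
The argument treats all semigroups at once,
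and it does not distinguish boundary points of the cone from interior points.

\vspace{2mm}
Both ideas have precedents.
Bostan and Dumas \cite{BD} compute the initial term of a generalized Wronskian by multilinearity,
and the proof of Proposition \ref{key prop} is a multi-point form of that computation.
Dumnicki \cite{Du} also proves that interpolation determinants are nonzero
by isolating terms which cannot cancel.
The statement of Proposition \ref{key prop} is essentially \cite[Proposition 5.7]{It1}.
A version for formal parameters is proved in \cite[Appendix A]{It2};
we have not compared our argument with that appendix or with the text of \cite{Op}.
The rounding of coefficients in Lemma \ref{translation} comes from Khovanskii's argument in \cite{Kh},
and the lemma is a close relative of the approximation theorem \cite[Theorem 1.6]{KK}.
The two remaining lemmas, \ref{powers} and \ref{group}, are not new.
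They follow the arguments of \cite[Lemmas 3.7 and 5.3]{It1}, and we prove them in full.

\vspace{2mm}
Sections 2 and 3 fix the notation and the definitions.
Section 4 contains the one fact about monomial series which we need.
Theorem \ref{main} is proved in Section 5.

\section{Notations and conventions}

We write $\N=\{0,1,2,\ldots\}$, and $\R_+$ is the set of positive real numbers.
The round up $\lceil \cdot \rceil$ of a vector is taken in each coordinate.
For a real vector $v$, we put $|v|=\sum_i |v_i|$, and all distances refer to this norm.
For $\tau, x \in \C^n$, we put $\tau x=(\tau_1x_1,\ldots,\tau_nx_n)$.

Let $S$ be a set of real vectors and $l$ a positive integer.
We distinguish the dilate $lS$ from the sumset
\[
l*S=\{\, u_1+\cdots+u_l \mid u_1,\ldots,u_l \in S \,\}.
\]
The cone spanned by $S$ is the set of finite nonnegative linear combinations of its elements,
and $\Sigma(S)$ is the closure of this cone.

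Varieties are integral and of positive dimension.
The ground field is $\C$, except in Remark \ref{any field}.

\section{Seshadri constants of graded linear series}

The definitions in this section and the next are those of \cite{It1}.

\begin{defn}\label{def jets}
Let $L$ be a line bundle on a variety $X$, let $W \subset H^0(X,L)$ be a subspace,
and let $\ab=(a_1,\ldots,a_r) \in \Z^r$.
Given distinct smooth points $p_1,\ldots,p_r$, consider the jet map
\[
W \longrightarrow \bigoplus_{i=1}^r L_{p_i}/\m_{p_i}^{a_i+1}L_{p_i},
\]
in which a summand with $a_i<0$ is zero.
If it is onto, $W$ \textit{separates $\ab$-jets} at $p_1,\ldots,p_r$.
If it is onto for all $(p_1,\ldots,p_r)$ in a nonempty Zariski open subset of $X^r$,
then $W$ \textit{generically separates $\ab$-jets}.
For $\mb \in \R_+^r$, put
\[
s(W;\mb)=\sup \{\, t \in \R \mid W \text{ generically separates $\lceil t\mb \rceil$-jets} \,\}.
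\]
\end{defn}

\begin{rem}\label{open}
For $\ab \in \N^r$, separation at one tuple implies generic separation.
Indeed, the targets of the jet maps are the fibers of a vector bundle
(a sum of pullbacks of jet bundles of $L$)
on the irreducible variety of tuples of distinct smooth points.
Elements of $W$ give regular sections of this bundle,
and sections which span one fiber span the fibers over a Zariski open neighborhood.
\end{rem}

\begin{defn}\label{def sc}
A \textit{graded linear series} $\Wb$ on $X$ is a graded subalgebra
$\bigoplus_{k \geq 0} W_k \subset \bigoplus_{k \geq 0} H^0(X,kL)$ with $W_0=\C$,
for some line bundle $L$.
It is \textit{birational} if, for all large $k$,
the ratios of nonzero elements of $W_k$ generate the function field $\C(X)$ over $\C$.
Its \textit{Seshadri constant} with weight $\mb \in \R_+^r$ is
\[
\ep(\Wb;\mb)=\sup_{k \geq 1} \frac{s(W_k;\mb)}{k}.
\]
\end{defn}

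The value $+\infty$ is allowed.
Since jets of negative order impose no condition, $s(W_k;\mb) \geq -1/\min_i m_i$ for all $k$.
In particular $\ep(\Wb;\mb) \geq 0$.

\section{Monomial linear series on the torus}

\begin{defn}\label{def monomial}
For $S \subset \R^n$, let $V_S$ be the space of functions on $\torus$
spanned by the monomials $x^u$ with $u \in S \cap \Z^n$.
For a convex set $\Delta \subset \R^n$ and $\mb \in \R_+^r$, put
\[
\ep(\Delta;\mb)=\sup_{k \geq 1} \frac{s(V_{k\Delta};\mb)}{k}.
\]
\end{defn}

\begin{lem}\label{powers}
Let $S \subset \Z^n$ and $\ab \in \N^r$.
If $V_S$ separates $\ab$-jets at $y_1,\ldots,y_r \in \torus$,
then $V_{l*S+w}$ separates $l\ab$-jets at these points for all $l \geq 1$ and $w \in \Z^n$.
\end{lem}

\begin{proof}
Since $x^w$ is a unit, we may assume $w=0$.
Fix $i$ and a monomial $M$ of degree at most $la_i$ in the coordinates of $x-y_i$.
Write $M=M_1 \cdots M_l$ with monomials $M_j$ of degree at most $a_i$.
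Choose $g_j \in V_S$ whose $\ab$-jet is $M_j$ at $y_i$ and zero at the other points.
The product $g_1 \cdots g_l \in V_{l*S}$ equals $M$ plus terms of higher degree at $y_i$,
and it vanishes to order at least $l(a_{i'}+1)>la_{i'}$ at $y_{i'}$ for $i' \neq i$.
As $i$ and $M$ vary, the $l\ab$-jets of these products are unitriangular
with respect to the monomial basis of the space of $l\ab$-jets.
Hence they span this space.
\end{proof}

\section{The lower bound by Okounkov bodies}

Fix $X$, $p$, $z$ and $>$ as in the Introduction.
Let $e_0,\ldots,e_n$ be the standard basis of $\Z \times \Z^n=\Z^{n+1}$.

\subsection{Preliminaries on semigroups}

Birationality is used only in the following lemma.

\begin{lem}\label{group}
If $\Wb$ is birational, then $\Gamma_{\Wb}$ generates the group $\Z^{n+1}$.
\end{lem}

\begin{proof}
The ratios $f/g$, where $f$ and $g \neq 0$ lie in a common $W_k$ and $k$ varies,
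form a field containing $\C$.
By birationality this field is $\C(X)$.
Writing $z_i=f/g$, we get $e_i=(k,\nu(f))-(k,\nu(g))$ for $1 \leq i \leq n$.
Moreover $W_k$ and $W_{k+1}$ are nonzero for large $k$,
so the group generated by $\Gamma_{\Wb}$ also contains a vector of the form $(1,u)$.
\end{proof}

The next lemma takes us from the closed cone back to the semigroup.

\begin{lem}\label{translation}
Let $\Gamma \subset \Z^{n+1}$ be a semigroup which contains $0$ and generates the group $\Z^{n+1}$.
Let $A$ be a nonempty finite subset of $\Sigma(\Gamma) \cap \Z^{n+1}$.
Then there are $\omega \in \Gamma$ and $d_1,d_2,\ldots \in \N$ such that
\[
l*A+d_l\,\omega \subset \Gamma \quad \text{for all } l \geq 1,
\qquad \lim_{l \to \infty} d_l/l=0.
\]
\end{lem}

\begin{proof}
Write $e_i=b_i-c_i$ with $b_i,c_i \in \Gamma$, and put $\omega=\sum_{i=0}^n (b_i+c_i)$.
Then $\omega$ and all $\omega \pm e_i$ lie in $\Gamma$.
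Taking sums of $d$ of these vectors, we see that for $d \in \N$,
\begin{equation}\label{ball}
d\omega+v \in \Gamma \quad \text{whenever } v \in \Z^{n+1} \text{ and } |v| \leq d.
\end{equation}
Let $d_l \in \N$ be the largest distance from a point of $l*A$ to $\Gamma$.
Every point of $l*A$ is $\gamma+v$ with $\gamma \in \Gamma$ and $|v| \leq d_l$,
so \eqref{ball} gives $l*A+d_l\,\omega \subset \Gamma$.

Let $\delta>0$.
Since $A$ is a finite subset of $\Sigma(\Gamma)$, there is a finite set $F \subset \Gamma$
such that every point of $A$ is within $\delta$ of the cone spanned by $F$.
Every point of $l*A$ is then within $l\delta$ of some
$\sum_{\gamma \in F} t_{\gamma}\gamma$ with real $t_{\gamma} \geq 0$.
Rounding each $t_{\gamma}$ down to an integer gives a point of $\Gamma$, so
\[
d_l \leq l\delta+\sum_{\gamma \in F}|\gamma|.
\]
Thus $\limsup_l d_l/l \leq \delta$ for every $\delta>0$.
\end{proof}

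\subsection{Proof of Theorem \ref{main}}

We now pass from initial monomials to sections.

\begin{prop}\label{key prop}
Let $L$ be a line bundle on $X$, let $W \subset H^0(X,L)$ be a subspace, and let $\ab \in \N^r$.
If $V_{\nu(W)}$ separates $\ab$-jets at some $y_1,\ldots,y_r \in \torus$,
then $W$ generically separates $\ab$-jets.
\end{prop}

\begin{proof}
For a function $g(x)$ holomorphic near $y_1,\ldots,y_r$,
let $J(g) \in \C^N$ be the column of its Taylor coefficients
of order at most $a_i$ at $y_i$, for $i=1,\ldots,r$.
By assumption, there are $u_1,\ldots,u_N \in \nu(W)$ with
\begin{equation}\label{minor}
\det\big(J(x^{u_1}),\ldots,J(x^{u_N})\big) \neq 0.
\end{equation}
Trivialize $L$ near $p$, and use $z$ to identify a small analytic neighborhood of $p$
with a polydisc $U$ around $0 \in \C^n$.
Choose sections
\[
f_j=\sum_{v \geq u_j} c_{j,v}z^v \in W, \qquad c_{j,u_j}=1 \qquad (1 \leq j \leq N),
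\]
where $\geq$ refers to the monomial order.

The function $f_j(\tau x)$ is holomorphic in $(\tau,x) \in \C^n \times \C^n$ near each $(0,y_i)$.
Applying $J$ in the variable $x$ gives the power series
$J(f_j(\tau x))=\sum_v c_{j,v}J(x^v)\tau^v$, which converges for small $\tau$.
By multilinearity,
\begin{align*}
D(\tau)&:=\det\big(J(f_1(\tau x)),\ldots,J(f_N(\tau x))\big)\\
&\phantom{:}=\sum_{v_1 \geq u_1,\ldots,v_N \geq u_N} c_{1,v_1} \cdots c_{N,v_N}
\det\big(J(x^{v_1}),\ldots,J(x^{v_N})\big)\,\tau^{v_1+\cdots+v_N}.
\end{align*}
Since addition preserves the order, $\sum_j v_j>\sum_j u_j$ unless $v_j=u_j$ for all $j$.
Hence the coefficient of $\tau^{u_1+\cdots+u_N}$ in $D$ is the determinant \eqref{minor},
and $D$ is not identically zero.

Choose a small $\tau \in \torus$ with $D(\tau) \neq 0$.
The map $x \mapsto \tau x$ is an automorphism of $\C^n$,
so the $\ab$-jets of $f_1,\ldots,f_N$ at the distinct points $\tau y_1,\ldots,\tau y_r \in U$
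form a basis of the space of $\ab$-jets there.
We conclude by Remark \ref{open}.
\end{proof}

\begin{thm}[= Theorem \ref{main}]\label{main thm}
Let $\Wb$ be a birational graded linear series on $X$, and put $\Delta=\Delta_{z,>}(\Wb)$.
Then $\ep(\Wb;\mb) \geq \ep(\Delta;\mb)$ for all $r \geq 1$ and $\mb \in \R_+^r$.
\end{thm}

\begin{proof}
Let $k \geq 1$ and $t \in \R$ be such that $V_{k\Delta}$ generically separates $\ab$-jets,
where $\ab=\lceil t\mb \rceil$.
We have to show $\ep(\Wb;\mb) \geq t/k$.
Since $\ep(\Wb;\mb) \geq 0$, we may assume $t>0$.

Fix points $y_1,\ldots,y_r$ at which $V_{k\Delta}$ separates $\ab$-jets.
The space of jets has finite dimension,
so $V_S$ already separates them for some finite set $S \subset k\Delta \cap \Z^n$.
By Lemma \ref{group}, we can apply Lemma \ref{translation} to $\Gamma_{\Wb}$ and $A=\{k\} \times S$.
Writing $\omega=(h,w) \in \N \times \N^n$, we obtain
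\[
l*S+d_l w \subset \nu(W_{lk+d_lh}), \qquad d_l/l \to 0.
\]
By Lemma \ref{powers} and Proposition \ref{key prop},
$W_{lk+d_lh}$ generically separates $l\ab$-jets.
As $la_i \geq \lceil ltm_i \rceil$ for each $i$, it follows that
\[
\ep(\Wb;\mb) \geq \frac{s(W_{lk+d_lh};\mb)}{lk+d_lh} \geq \frac{lt}{lk+d_lh}.
\]
The right-hand side tends to $t/k$ as $l \to \infty$.
\end{proof}

\begin{rem}
In Lemma \ref{translation}, the sequence $d_l$ cannot always be taken bounded.
For example, $\Gamma=\{(k,u) \in \N^2 \mid \sqrt{k} \leq u \leq 2k\}$ is a semigroup
which generates $\Z^2$, and $(1,0) \in \Sigma(\Gamma)$.
A translation which moves $(l,0)$ into $\Gamma$ by an element of $\Gamma$
has second coordinate at least $\sqrt{l}$.
Letting the translation grow with $l$ is what makes finite generation unnecessary.
\end{rem}

\begin{rem}\label{any field}
The proof also covers the setting of \cite[Theorem 3.2]{It2},
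with arbitrary weights and without boundedness.
There the ground field $K$ is any algebraically closed field,
$z$ is a system of formal parameters, and $\nu(K(X)^{\times})=\Z^n$ is assumed.
In Lemma \ref{group}, replace $z_i$ by a rational function with the same value.
The only other change is in Proposition \ref{key prop}.

The same expansion gives $0 \neq D \in K[[\tau]]$.
Let $\Omega$ be an algebraic closure of the fraction field of $K[[\tau]]$.
The substitution $z=\tau(y_i+\xi)$, with $\xi=(\xi_1,\ldots,\xi_n)$,
defines a morphism $\operatorname{Spec}\Omega[[\xi]] \to X_{\Omega}$,
which sends the closed point to a smooth point $q_i$.
Since $D \neq 0$, the composite
\[
W \otimes_K \Omega \longrightarrow \bigoplus_i \calo_{X_{\Omega},q_i}/\m_{q_i}^{a_i+1}
\longrightarrow \bigoplus_i \Omega[[\xi]]/(\xi)^{a_i+1}
\]
is onto.
Both direct sums have dimension $N$, so the first map is onto,
and in particular the $q_i$ are distinct.
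Thus the open subset of $X^r$ on which $W$ separates $\ab$-jets has an $\Omega$-point,
and is nonempty.
\end{rem}

\end{document}
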